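# When the screening effect holds: a necessary and sufficient condition, and the resolution of Stein's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the screening effect in kriging. It applies in every dimension, to arbitrary observation sets, and to every spectral density satisfying a growth condition that we show is sharp. For anisotropic power-law models with generic exponents, we reduce it to an algebraic test on the sites and an averaged form of Stein's spectral condition. We disprove Stein's 2011 conjecture in two independent ways and prove the corrected statement.

## 1. The problem and previous results

Let $Z$ be a real, mean-zero, stationary field on $\mathbb R^d$ with spectral density $f$. Let $\sigma(S)$ be the root mean squared error of the best linear predictor of $Z(0)$ from $\{Z(x):x\in S\}$. Let $B_r$ be the open ball of radius $r$ about $0$. A *design* is any set $S$, finite or infinite, with $\sigma(S)>0$.

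**Definition.** A sequence of designs $(S_k)$ *screens* if
$$\frac{\sigma(S_k\cup B_r^c)}{\sigma(S_k\cap B_r)}\to1\qquad\text{for every }r>0.$$

That is, discarding all data beyond distance $r$ is asymptotically as good as observing the whole field there. We say $(S_k)$ *shrinks* if $S_k\subset B_{r_k}$ with $r_k\to0$. Throughout, $X$ is a nonempty finite subset of $\mathbb R^d\setminus\{0\}$, and statements about $\varepsilon X$ refer to $\varepsilon\downarrow0$.

Stein [S11] introduced two conditions.

**(H)** For every $R$, $\ \sup_{|\nu|<R}|f(\omega+\nu)/f(\omega)-1|\to0$ as $|\omega|\to\infty$.

**(A)** For each $x\in X$, every mean-square derivative of $Z$ at $0$ in the direction $x$ can be predicted from $Z(\varepsilon X)$ with error tending to $0$.

**Stein's conjecture** ([S11], Conjecture 1). (H) and (A) imply that $\varepsilon X$ screens.

The best previous results I know are listed below. Except for [S11], they are quoted from memory.

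- Stein [S02] proved screening for lattice designs when $f$ is regularly varying with the same index in all directions.
- Stein [S11] treated nondifferentiable fields with finitely many distant sites. He assumed either $d=1$ with power bounds on $f$, or $d=2$ with one near site and two distant sites.
- Stein [S15] proved failure results on the line for observations with white noise.
- Bao, Ye and Yang [BYY] gave sufficient conditions for isotropic fields of any finite smoothness, under assumptions of regular-variation type.
- Porcu, Zastavnyi, Bevilacqua and Emery [PZBE] studied (H) for compactly supported covariances.
- Schäfer, Sullivan and Owhadi [SSO] proved exponential screening estimates for Green's functions of elliptic differential operators and homogeneously spread sites.

I know of no earlier necessary and sufficient condition, and no earlier resolution of the conjecture.

## 2. New results

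Identify $Z(x)$ with $e_x(\omega)=e^{i\omega\cdot x}$ in $\mathcal H=L^2(f\,d\omega)$. Unmarked norms and inner products are those of $\mathcal H$. Let $\mathcal H(S)$ be the closed span of $\{e_x:x\in S\}$, so that $\sigma(S)=\operatorname{dist}(1,\mathcal H(S))$. Define the normalized error and its spectrum by
$$\eta_S=\frac{1-\operatorname{Proj}_{\mathcal H(S)}1}{\sigma(S)},\qquad p_S=|\eta_S|^2f.$$
Then $p_S$ is a probability density. Let $\Omega_S$ be a random frequency with this density. For $S=S_k$ we write $\eta_k,p_k,\Omega_k$. Stein singled out the low-frequency condition

**(L)** $\mathbb P(|\Omega_k|\le R)\to0$ for every $R$.

A *modulus* is a continuous, increasing, concave function $\theta$ on $[0,\infty)$ with $\theta(0)=0$, $\theta(t)\ge4\log(1+t)$ and $\theta(t)=o(t)$ at infinity. Our growth condition is

**(M)** $f>0$, and there are a constant $C$ and a modulus $\theta$ with $\int_1^\infty\theta(t)t^{-2}dt<\infty$ such that
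$$f(\omega+\nu)\le Ce^{\theta(|\nu|)}f(\omega)\qquad\text{for all }\omega,\nu.\tag{1}$$

Matérn and doubly Matérn densities satisfy (M). The condition is preserved by sums, tensor products, and multiplication by functions bounded above and below. It requires neither isotropy nor (H).

### The criterion

**Theorem 1.** Let $(S_k)$ be any sequence of designs.

(a) For every $f$, screening implies (L), and also $\|p_k(\cdot+\nu)-p_k\|_{L^1}\to0$ for every $\nu$.

(b) Under (M), $(S_k)$ screens **if and only if**
$$\frac{f(\Omega_k+\nu)}{f(\Omega_k)}\to1\quad\text{in probability, for every }\nu\in\mathbb R^d.\tag{C}$$

(c) Under (M), for each $r>0$ there is a random vector $V$, with law depending only on $r,\theta,d$, such that every design satisfies
$$\frac{\sigma(S\cap B_r)}{\sigma(S\cup B_r^c)}\le\mathbb E\cosh\bigl\{\log f(\Omega_S+V)-\log f(\Omega_S)\bigr\}<\infty.$$
Here $V$ is independent of $\Omega_S$.

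So $f$ must be locally flat exactly where the prediction error has its spectral mass. For example, the separable covariance $e^{-|x_1|-|x_2|}$ violates (H). By (b), a sequence of designs screens for this model exactly when both coordinates of $\Omega_k$ tend to infinity in absolute value, in probability.

### Screening under Stein's condition

Let $\mathcal P$ be the space of polynomials belonging to $\mathcal H$. These represent all the mean-square derivatives $P(-i\nabla)Z(0)$ that exist. Let $\Pi_m$ be the polynomials of degree at most $m$.

**Theorem 2.** Assume only (H). Let $(S_k)$ shrink and have bounded cardinality. The following are equivalent.

(a) $\sigma(S_k\cup F_k)/\sigma(S_k)\to1$ whenever the $F_k$ have bounded cardinality and stay in a compact subset of $\mathbb R^d\setminus\{0\}$.

(b) (L) holds.

(c) $\langle\eta_k,P\rangle\to0$ for every $P\in\mathcal P$.

If $\mathcal P=\Pi_m$ with $0\le m\le\infty$ and the designs are $\varepsilon X$, these conditions follow from (A), and they are equivalent to

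**(G)** Every polynomial of degree at most $m$ that vanishes on $X$ also vanishes at $0$.

We show below that $\mathcal P$ has the form $\Pi_m$ for every isotropic field, and that under (H) it equals $\Pi_0$ if $Z$ is differentiable in no direction. Thus both theorems of [S11] belong to the case $m=0$, where (G) is automatic.

For general fields, we replace (A) by a condition that includes mixed derivatives:

**(A\*)** $\operatorname{dist}(P,\mathcal H(S_k))\to0$ for every $P\in\mathcal P$.

Call $f$ a *power law with exponents* $s_1,\dots,s_d>0$ if
$$f\asymp(1+\rho)^{-2-\kappa},\qquad\rho(\omega)=\max_i|\omega_i|^{s_i},\qquad\kappa=\sum_i1/s_i.$$
Here $s_i$ is the smoothness in coordinate $i$. Power laws satisfy (M) and include all Matérn and doubly Matérn models. Put $|\alpha|_s=\sum_i\alpha_i/s_i$ and $\Delta_t x=(t^{1/s_i}x_i)_i$. The box $\{\rho\le t\}$ has volume $2^dt^\kappa$.

**Theorem 3.** Assume (H) and (M). For arbitrary designs the following are equivalent:

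- $(S_k)$ screens;
- (L) holds;
- $\sigma(S_k\cup\{y\})/\sigma(S_k)\to1$ for each single point $y\ne0$.

They hold in each of these cases.

(i) $\operatorname{dist}(x,S_k)\to0$ for all $x$ in some neighborhood of $0$.

(ii) $(S_k)$ shrinks, (A\*) holds, and either $\sup_k|S_k|<\infty$ or $1/f$ has polynomial growth.

(iii) (A\*) holds, and $f$ is a power law with $|\alpha|_s\ne1$ for every multi-index $\alpha$.

Case (i) covers all infill designs, however irregular. Case (ii) is the corrected conjecture. By (iii), for a Matérn field of smoothness below $1$, every sequence of designs with $\operatorname{dist}(0,S_k)\to0$ screens. Theorems 2 and 3 also prove Stein's original conjecture whenever (M) holds and $\mathcal P=\Pi_m$.

### An explicit test for anisotropic models

Stein wanted a purely geometric condition on the sites, but saw no way to accommodate his space-time examples. For a power law, define
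$$\ell_\alpha(h)=h+\sum_i\alpha_i(1-h/s_i)_+,\qquad w(\alpha)=\min_{h\ge0}\ell_\alpha(h).$$
The *weight* of a polynomial is the largest $w(\alpha)$ among its monomials $x^\alpha$. Set
$$\gamma(X)=\text{the least weight of a polynomial that vanishes on }X\text{ but not at }0.$$

Call the exponents *nonresonant* if, for each value $\gamma$ of $w$, there is only one $h\ge0$ such that $\ell_\alpha(h)=w(\alpha)=\gamma$ for some $\alpha$. Denote it by $h(\gamma)$.

The minimizers of $\ell_\alpha$ form an interval with endpoints in $\{0,s_1,\dots,s_d\}$. So resonance forces $\ell_\alpha(h)=\ell_\beta(h')$ for distinct $h,h'$ in this set. That is a nontrivial algebraic relation among the distinct values of the $s_i$, so almost every choice of those values is nonresonant.

**Theorem 4.** Let $f$ be a power law with nonresonant exponents. Condition (H) is not assumed. Then $\sigma(\varepsilon X)\asymp\varepsilon^{\gamma(X)}$. Moreover, $\varepsilon X$ screens **if and only if** $\gamma(X)$ is not an integer and
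$$\lim_{\tau\to\infty}\tau^{-\kappa}\int_{\rho\le\tau}\Bigl|\frac{f(\omega+\nu)}{f(\omega)}-1\Bigr|\,d\omega=0\qquad\text{for every }\nu.\tag{D}$$

For example, Stein's space-time model has the nonresonant exponents $(\frac32,\frac32,\frac32,\frac34)$. Positive powers of time $t$ have weight $\frac34$, and a space coordinate $x$ has weight $1$. Take his sites $(x,t)=(1,0),(2,1),(2,-1)$. No polynomial in $t$ separates them from $0$, but $1-x+t^2$ does. So $\gamma=1$ and screening fails, as he found by direct computation.

### The conjecture as stated is false

**Theorem 5.**

(a) On $\mathbb R^2$, take the doubly Matérn density and the sites
$$f(\omega)=\{(1+\omega_1^2)^2+\omega_2^2\}^{-5/2},\qquad X=\{(1,0),(0,1),(1,1),(2,1),(3,1)\}.$$
Then (H), (M) and (A) hold. But for some $y\ne0$,
$$\limsup_{\varepsilon\downarrow0}\sigma(\varepsilon X\cup\{y\})/\sigma(\varepsilon X)<1.$$

(b) For every modulus with $\int_1^\infty\theta(t)t^{-2}dt=\infty$, there are $f$ and $X$ satisfying (1), (H), (A) and (C), with $\sigma(B_r^c)=0$ for all $r$. Hence the integral condition in (M) is sharp.

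**Scope.** Condition (M) excludes densities with zeros or poles, for which only Theorems 1(a) and 2 apply. For resonant exponents Theorem 1 still gives the exact criterion, but I do not prove the explicit test.

## 3. Proof of Theorem 1

We repeatedly use the elementary facts
$$\eta_S\perp\mathcal H(S),\qquad\langle1,\eta_S\rangle=\sigma(S),\qquad\langle\eta_S,\eta_T\rangle=\frac{\sigma(T)}{\sigma(S)}\quad(S\subset T).\tag{2}$$

### 3.1 The inequality and sufficiency

The next lemma is Ingham's classical construction. The use of such cutoffs in weighted Fourier spaces goes back to Beurling, Hörmander and Björck.

**Lemma 1.** Under (M), for every $r>0$ there is an even probability density $\chi$ whose characteristic function $\phi$ vanishes outside $B_r$, and such that $\chi(\nu)\le C_\lambda e^{-\lambda\theta(|\nu|)}$ for every $\lambda>0$.

*Proof.* Since $\sum_j2^{-j}\theta(2^{j+1})<\infty$, there are positive integers $n_j$ with $\sum_jn_j2^{-j}<\infty$ and $n_j/\theta(2^{j+1})\to\infty$. Put
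$$\Lambda(t)=\prod_{j\ge1}\Bigl(\frac{\sin(2^{1-j}t)}{2^{1-j}t}\Bigr)^{2n_j}\ge0.$$
For $2^j\le|t|<2^{j+1}$ we have $\Lambda(t)\le4^{-n_j}$. So $\Lambda(t)\le C_\lambda e^{-\lambda\theta(|t|)}$ for all $\lambda$.

Also, $\Lambda$ is the characteristic function of a bounded sum of independent uniform variables, so its Fourier transform has compact support. Take $\chi(\nu)=c\prod_i\Lambda(a\nu_i)$ with $a$ small. The decay bound follows from the subadditivity of $\theta$. ∎

Let $T_\nu g=g(\cdot-\nu)$. By (1), $\|T_\nu\|^2\le Ce^{\theta(|\nu|)}$. The adjoint is $T_\nu^*g=(gf)(\cdot+\nu)/f$. Both families are strongly continuous, because translation is locally bounded on $L^2(f)$ and $L^2(1/f)$, and $C_c$ is dense in both.

Let $V$ have density $\chi$, and define the bounded operator $A=\mathbb E\,T_V$. Then
$$Ae_x=\phi(x)e_x,\qquad A1=1.\tag{3}$$

Write $\eta=\eta_S$ and $\Omega=\Omega_S$. By (3), $\sigma(S)A\eta\in1+\mathcal H(S\cap B_r)$. Therefore
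$$\sigma(S\cap B_r)\le\sigma(S)\|A\eta\|,\qquad\langle A\eta,\eta\rangle=1.\tag{4}$$
Also by (3), $A^*\eta$ is orthogonal to $\mathcal H(S\cup B_r^c)$, and $\langle1,A^*\eta\rangle=\sigma(S)$. Therefore
$$\sigma(S)\le\sigma(S\cup B_r^c)\|A^*\eta\|.$$
Jensen's inequality and the symmetry of $V$ give
$$\|A\eta\|^2\le\mathbb E\frac{f(\Omega+V)}{f(\Omega)},\qquad\|A^*\eta\|^2\le\mathbb E\frac{f(\Omega)}{f(\Omega+V)}.$$
Part (c) follows from $ab\le(a^2+b^2)/2$.

The hyperbolic cosine in (c) is at most $Ce^{\theta(|V|)}$, which is integrable. So (C) implies screening by dominated convergence.

### 3.2 Proof of (a)

Suppose $(S_k)$ screens. Choose $r_k\to0$ so slowly that
$$\sigma(S_k\cup B_{r_k}^c)/\sigma(S_k\cap B_{r_k})\to1.$$
By (2), the normalized errors for $S_k\cap B_{r_k}$, $S_k$ and $S_k\cup B_{r_k}^c$ differ by $o(1)$ in norm. Call the last one $\eta_k^+$. Approximate the first within $1/k$ by a unit vector $\psi_k$ that is a finite combination of the $e_x$, $x\in B_{r_k}$. Put
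$$q_k=|\psi_k|^2f,\qquad b_k=\psi_k\overline{\eta_k^+}f.$$
By Cauchy–Schwarz, $p_k$, $q_k$ and $b_k$ differ by $o(1)$ in $L^1$, and $\|b_k\|_{L^1}\le1$.

For $|x|\ge2r_k$ we have $e_x\psi_k\in\mathcal H(B_{r_k}^c)$, so $\int e_xb_k=0$. Thus the Fourier transform of $b_k$ is supported in $\overline{B_{2r_k}}$. Bernstein's inequality gives $\|b_k(\cdot+\nu)-b_k\|_{L^1}\le2r_k|\nu|$. Hence
$$\|q_k(\cdot+\nu)-q_k\|_{L^1}\to0\qquad\text{for every }\nu,\tag{5}$$
and the same holds for $p_k$.

Any fixed number of disjoint translates of a ball therefore have asymptotically equal probabilities. This gives (L).

### 3.3 Necessity of (C)

Now assume (M) as well, and fix $\nu$. Since $\|p_k-q_k\|_{L^1}\to0$, it suffices to prove (C) for a random frequency $\Omega$ with density $q_k$. Consider the random entire function
$$G_k(z)=\frac{\psi_k(\Omega+z\nu)}{\psi_k(\Omega)},\qquad G_k(0)=1.$$
By (5),
$$|G_k(1)|^2\,\frac{f(\Omega+\nu)}{f(\Omega)}=\frac{q_k(\Omega+\nu)}{q_k(\Omega)}\to1\quad\text{in probability}.$$
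So it is enough to prove $G_k(1)\to1$ in probability.

The idea is that $G_k$ grows too slowly to have a positive density of zeros, while (5) makes its zero set asymptotically stationary. It therefore has no zeros in the limit, and must be constant.

**Step 1: slow growth.** For a unit vector $g\in\mathcal H$, put $F(z)=\langle\psi_k(\cdot+z\nu),g\rangle$. This is a finite sum of exponentials $e^{iaz}$ with $a$ real and $|a|\le r_k|\nu|$. On the real axis, (1) gives $\log|F(t)|\le\log C+\theta(|\nu||t|)$.

The functions $e^{\pm ir_k|\nu|z}F(z)$ are bounded in the upper and lower half-planes respectively. Their log-moduli are bounded by the Poisson integrals of their boundary values. Taking the supremum over $g$ gives
$$\mathbb E|G_k(z)|^2=\|\psi_k(\cdot+z\nu)\|^2\le\exp\{2r_k|\nu||z|+2\Theta(|z|)\},$$
where
$$\Theta(R)=\log C+\frac1\pi\int_{\mathbb R}\frac{\theta(|\nu|R(1+|t|))}{1+t^2}\,dt.$$
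For $R\ge1$, concavity gives $\theta(Ra)/R\le\theta(a)$, and the left side tends to $0$ as $R\to\infty$. The integral condition in (M) and dominated convergence give $\Theta(R)=o(R)$.

Let $M_k(R)=\max_{|z|\le R}|G_k(z)|\ge1$. The mean-value inequality gives $M_k(R)^2\le\pi^{-1}\int_{|z|\le R+1}|G_k|^2$, with respect to area. By Jensen's inequality,
$$\limsup_k\mathbb E\log M_k(R)\le\Theta_1(R):=\log(R+1)+\Theta(R+1)=o(R).\tag{6}$$

**Step 2: no zeros.** Fix $R>1$ and let
$$E_k=\{\omega:\psi_k(\omega+z\nu)=0\text{ for some }|z|\le R\}.$$
If $\Omega+3jR\nu\in E_k$, then $G_k$ has a zero in the disc $|z-3jR|\le R$. For $0\le j<J$ these discs are disjoint and lie in $|z|\le3JR$. Jensen's formula for zeros gives
$$\sum_{j=0}^{J-1}\mathbf 1\{\Omega+3jR\nu\in E_k\}\le\frac{\log M_k(6JR)}{\log2}.$$
By (5), each event on the left has probability $\mathbb P(\Omega\in E_k)+o(1)$. Hence
$$\limsup_k\mathbb P(\Omega\in E_k)\le\frac{\Theta_1(6JR)}{J\log2}.$$
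Letting $J\to\infty$ shows that $\mathbb P(\Omega\in E_k)\to0$.

**Step 3: constancy.** If $\Omega\notin E_k$, then $G_k$ has an analytic logarithm on $|z|\le R$ that vanishes at $0$. The Borel–Carathéodory inequality gives
$$|\log G_k(1)|\le\frac{2\log M_k(R)}{R-1}.$$
By (6) and Markov's inequality, for every $a>0$,
$$\limsup_k\mathbb P\bigl(|G_k(1)-1|>e^a-1\bigr)\le\frac{2\Theta_1(R)}{a(R-1)}.$$
Let $R\to\infty$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Subtracting the best multiple of $e_y$ from $\eta_S$ gives
$$\frac{\sigma(S\cup\{y\})^2}{\sigma(S)^2}\le1-\frac{|\langle\eta_S,e_y\rangle|^2}{\|1\|^2}.\tag{7}$$
The $e_y$ with $y\ne0$ span a dense subspace of $\mathcal H$. So if $\sigma(S_k\cup\{y\})/\sigma(S_k)\to1$ for each $y\ne0$, then $\eta_k\to0$ weakly.

**Lemma 2.** Assume (H).

(a) Given $n,L,R$, there is $C$ such that every combination $\psi$ of at most $n$ functions $e_x$ with $|x|\le L$ satisfies $\sup_{z\in\mathbb C^d,\,|z|\le R}|\psi(z)|\le C\|\psi\|$.

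(b) If $(S_k)$ shrinks and has bounded cardinality, every subsequence of $(\eta_k)$ has a further subsequence converging to some $P\in\mathcal P$, both locally uniformly on $\mathbb C^d$ and weakly in $\mathcal H$.

*Proof.* (a) In one variable, $\psi$ solves $\prod_{j=1}^n(\partial-ia_j)\psi=0$ for some $a\in[-L,L]^n$. Solutions are entire, and depend continuously on $a$ and on their initial data. Compactness of $[-L,L]^n$ and of the unit sphere of initial data gives
$$\sup_{|z|\le R}|\psi(z)|^2\le C\int_J|\psi|^2$$
for any fixed interval $J$. Apply this in each coordinate in turn, using a cube on which $f$ is bounded below. Such a cube exists by (H).

(b) Part (a) and Montel's theorem give a locally uniform limit $P$. By Fatou's lemma $P\in\mathcal H$, and boundedness in $\mathcal H$ makes the convergence weak. If $|S_k|\le n$, passing to the limit in
$$\prod_{x\in S_k\cup\{0\}}(\partial_j-ix_j)\,\eta_k=0$$
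gives $\partial_j^{n+1}P=0$ for each $j$. So $P$ is a polynomial. ∎

**The equivalences.** By Lemma 2, conditions (b) and (c) of the theorem each say that every such limit $P$ is zero. By (7), condition (a) implies this.

Conversely, assume (L). Let
$$V_k=\sum_{y\in F_k}\pm\frac{\pi y}{2|y|^2},$$
with independent fair signs. These vectors are uniformly bounded. The characteristic function of $V_k$ is $\prod_y\cos\bigl(\pi x\cdot y/(2|y|^2)\bigr)$, which vanishes on $F_k$.

Let $\psi=1-\operatorname{Proj}_{\mathcal H(S_k\cup F_k)}1$. Then $\mathbb E\,\psi(\cdot-V_k)\in1+\mathcal H(S_k)$, so
$$\sigma(S_k)=\mathbb E\langle\psi(\cdot-V_k),\eta_k\rangle.$$
Split the inner product at $|\omega|=R$. Apply Cauchy–Schwarz to both parts, using Lemma 2(a) inside and (H) outside. This gives
$$\sigma(S_k)\le\bigl\{C_R\,\mathbb P(|\Omega_k|\le R)^{1/2}+1+\delta_R\bigr\}\,\sigma(S_k\cup F_k),$$
where $C_R$ and $\delta_R$ do not depend on $k$, and $\delta_R\to0$. Let $k\to\infty$ and then $R\to\infty$ to obtain (a).

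**The geometric condition.** Suppose $\mathcal P=\Pi_m$. For a measure $\mu$ on $X_0=X\cup\{0\}$, write $\mu(Q)=\int Q\,d\mu$ and $\hat\mu(\xi)=\int e^{i\xi\cdot x}d\mu$. With $\sigma_\varepsilon=\sigma(\varepsilon X)$, we have $\eta_\varepsilon=\hat\mu_\varepsilon(\varepsilon\,\cdot)/\sigma_\varepsilon$ for a measure with $\mu_\varepsilon\{0\}=1$. Therefore
$$\mu_\varepsilon(x^\alpha)/\sigma_\varepsilon=(i\varepsilon)^{-|\alpha|}\partial^\alpha\eta_\varepsilon(0).\tag{8}$$

*Suppose (G) fails.* Let $q\le m$ be the least degree of a polynomial $Q$ with $Q|_X=0$ and $Q(0)=1$. By minimality, some $\mu$ with $\mu\{0\}=1$ annihilates $\Pi_{q-1}$. Then $|\hat\mu(\xi)|\le C|\xi|^q$, so $\sigma_\varepsilon\le C\varepsilon^q$. By (8),
$$1=\mu_\varepsilon(Q)\le C\max_{|\alpha|\le q}|\partial^\alpha\eta_\varepsilon(0)|.$$
So no limit $P$ is zero.

*Suppose (G) holds.* Then $m<\infty$. Let $\eta_\varepsilon\to P\in\Pi_m$ along a sequence. The degree-$m$ Taylor polynomials $P_\varepsilon$ of $\eta_\varepsilon$ also converge to $P$.

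By (8), the functional $\mu_\varepsilon/\sigma_\varepsilon$ on $\Pi_m$ has norm $O(\varepsilon^{-m})$. By (G), it annihilates the polynomials in $\Pi_m$ that vanish on $X$. It is therefore represented on $\Pi_m$ by a measure $\lambda_\varepsilon$ on $X$ of total variation $O(\varepsilon^{-m})$. Taylor's formula gives
$$|\hat\lambda_\varepsilon(\varepsilon\omega)-P_\varepsilon(\omega)|\le C|\omega|^m\min(1,\varepsilon|\omega|).$$
So $\hat\lambda_\varepsilon(\varepsilon\,\cdot)\to P$ in norm. These functions are orthogonal to $\eta_\varepsilon$, which tends weakly to $P$. Hence $P=0$.

*Suppose (A) holds.* The degree-$j$ Taylor term of $\eta_\varepsilon$ lies in the span of $\{(x\cdot\omega)^j:x\in X\}$. The same is then true of any limit $P\in\Pi_m$. By (A), and mean-square continuity for $j=0$, we get $\operatorname{dist}(P,\mathcal H(\varepsilon X))\to0$. Orthogonality again gives $P=0$. ∎

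**When $\mathcal P=\Pi_m$.** If $f$ is radial, this holds for some $m$, because the spherical mean of $|P|^2$ grows like $|\omega|^{2\deg P}$.

In general, (H) makes $\mathcal P$ invariant under translation, and hence under differentiation. If $\mathcal P\neq\Pi_0$, it therefore contains a nonzero linear form. Taking a real or imaginary part shows that $Z$ is differentiable in some direction.

## 5. Proof of Theorem 3

Under (H), (L) implies (C), and hence screening. Screening implies the single-point condition. By (7), that condition implies $\eta_k\to0$ weakly. It remains to show that weak convergence to $0$ implies (L), and that it holds in cases (i)–(iii).

Let $A$ be any of the operators in §3.1, and let $L_R$ be multiplication by $\mathbf 1_{B_R}$. The operator $AL_R$ is Hilbert–Schmidt, because $\chi$ is bounded, $f$ is integrable and $1/f$ is bounded on $B_R$. By (H), (1) and dominated convergence,
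$$\|A(1-L_R)\|\le a_R,\qquad\text{where }a_R\to1.$$

Let $\eta_k\to\eta$ weakly along a subsequence, and put $g_k=\eta_k-\eta$. Then $\|g_k\|^2\to1-\|\eta\|^2$. By (4) and the compactness of $AL_R$,
$$1=\langle A\eta,\eta\rangle+\langle A(1-L_R)g_k,g_k\rangle+o(1).\tag{9}$$

If $\eta=0$, this gives $\liminf_k\|(1-L_R)\eta_k\|\ge1/a_R$. The left side is nonincreasing in $R$, so it equals $1$ for every $R$. This is (L), and the equivalences are proved.

In general, (9) gives $1\le|\langle A\eta,\eta\rangle|+a_R(1-\|\eta\|^2)$. Letting $R\to\infty$, we obtain
$$\|\eta\|\le\|A^*\eta\|.\tag{10}$$
We now show that $\eta=0$ in each case. For $g\in\mathcal H$ put $u_g(x)=\langle g,e_x\rangle$. This function determines $g$, and $u_{A^*g}=\phi u_g$.

**Case (i).** If $x_k\in S_k$ and $x_k\to x$, then $e_{x_k}\to e_x$ in norm, so $u_\eta(x)=0$. Thus $u_\eta$ vanishes on some $B_r$. With the corresponding cutoff, $A^*\eta=0$, and (10) gives $\eta=0$.

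**Case (ii).** Condition (A\*) gives $\eta\perp\mathcal P$, so it suffices to show $\eta\in\mathcal P$. For bounded cardinality this is Lemma 2.

Suppose instead that $1/f$ has polynomial growth. Let
$$\mathcal D=\{g\in\mathcal H:u_g\text{ vanishes near }0\}.$$
This space contains $\hat v/f$ for every $v\in C_c^\infty(\mathbb R^d\setminus\{0\})$. So each element of $\mathcal D^\perp$ is a tempered distribution whose Fourier transform is supported at $0$. Hence
$$\mathcal D^\perp\subset\mathcal P.\tag{11}$$
Since $(S_k)$ shrinks, each $g\in\mathcal D$ is eventually orthogonal to $\eta_k$. Thus $\eta\in\mathcal D^\perp\subset\mathcal P$.

**Case (iii).** By (A\*) and (11), $\eta\in\overline{\mathcal D}$. Put $[u]^2=\int|\hat u|^2\rho^{2+\kappa}$, so that $\|g\|^2\asymp\|u_g\|_{L^2}^2+[u_g]^2$. Fix a cutoff $\phi$ from Lemma 1, which is smooth. We claim that
$$[\phi u]\le C[u]\qquad\text{for }u=u_g,\ g\in\mathcal D.\tag{12}$$

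Write $u=u_1+u_2$, where $\hat u_1=\hat u\,\mathbf 1_{\rho\le1}$. Boundedness of $A^*$ gives $[\phi u_2]\le C[u]$. Since $|\omega^\alpha|\le\rho^{|\alpha|_s}$, Cauchy–Schwarz gives
$$\sup|\partial^\alpha u_1|\le C_\alpha[u]\quad(|\alpha|_s>1),\qquad\sup|\partial^\alpha u_2|\le C_\alpha[u]\quad(|\alpha|_s<1).$$
Near $0$ we have $u_1=-u_2$, so $|\partial^\alpha u_1(0)|\le C_\alpha[u]$ for every $\alpha$. Taylor's formula, taken to high order, now bounds each derivative of $u_1$ on the support of $\phi$ by a multiple of $[u]$. Hence $[\phi u_1]\le C[u]$, proving (12).

Since $[u\circ\Delta_t]=t[u]$, inequality (12) holds with the same constant for all the cutoffs $\phi\circ\Delta_t$. As $|\phi|\le1$, the associated operators $A_t^*$ are uniformly bounded on $\mathcal D$. They annihilate each fixed element of $\mathcal D$ for large $t$. Therefore $A_t^*\eta\to0$, and (10) gives $\eta=0$. ∎

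## 6. Proof of Theorem 4

Let $n=|X|$, $X_0=X\cup\{0\}$, $I=\{0,\dots,n\}^d$, and
$$m_\alpha(\xi)=\prod_i\min(1,|\xi_i|)^{\alpha_i}.$$
Constants are independent of $\varepsilon\in(0,1)$ and of the measure $\mu$ on $X_0$. The graded bases used below are in the spirit of de Boor and Ron's least interpolation.

**Step 1: diagonalizing the norm.** In one variable, interpolation at $n+1$ distinct nodes gives
$$e^{i\xi a}=\sum_{j=0}^nb_j(\xi)a^j\qquad\text{at each node }a.$$
The $b_j$ form a basis for the span of these $n+1$ exponentials, and $b_j(\xi)=(i\xi)^j/j!+O(|\xi|^{n+1})$.

Consider the Gram matrix of the functions $b_j(t\xi)/\min(1,t)^j$ in $L^2([1,2],d\xi)$. It is continuous and positive definite for $0<t<\infty$. It has a positive definite limit as $t\to0$, by the expansion above. It has one as $t\to\infty$, because distinct exponentials become orthogonal. So its eigenvalues are bounded above and below. The same holds on $[-2,-1]$.

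Embed $X_0$ in a product grid with $n+1$ nodes per coordinate, and take tensor products. We get
$$\hat\mu=\sum_{\alpha\in I}\mu(x^\alpha)b_\alpha,\qquad|b_\alpha|\le Cm_\alpha.\tag{13}$$
We also get $\int_J|\hat\mu|^2\asymp\sum_\alpha|\mu(x^\alpha)|^2\int_Jm_\alpha^2$, uniformly over rectangles $J=\prod_i\pm[t_i,2t_i]$. On each dyadic rectangle, $f$ is uniformly comparable to a constant. Summing over these rectangles gives
$$\|\hat\mu(\varepsilon\,\cdot)\|^2\asymp\sum_{\alpha\in I}|\mu(x^\alpha)|^2\,\|m_\alpha(\varepsilon\,\cdot)\|^2.\tag{14}$$

**Step 2: the size and frequency of each term.** By nonresonance, the convex piecewise linear function $\ell_\alpha$ has the unique minimizer $h_\alpha=h(w(\alpha))$. Choose $c\in(0,\kappa]$ such that
$$2\ell_\alpha(h)\ge2w(\alpha)+c|h-h_\alpha|\qquad(\alpha\in I,\ h\ge0).$$
Writing $t=1+\rho(\omega)$, define
$$g_h(\omega)=t^{-\kappa}\min\{t\varepsilon^h,(t\varepsilon^h)^{-1}\}^c.$$
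Summing over dyadic ranges of $t$ shows that $\int g_h\le C$. It also shows that the integral outside $\{L^{-1}\le t\varepsilon^h\le L\}$ is at most $CL^{-c}$. Consequently
$$\int\sqrt{g_hg_{h'}}\to0\qquad(h\ne h').\tag{15}$$

At a point where $t=\varepsilon^{-h}$, we have $m_\alpha(\varepsilon\omega)^2f(\omega)\le Ct^{-\kappa}\varepsilon^{2\ell_\alpha(h)}$. Hence
$$m_\alpha(\varepsilon\omega)^2f(\omega)\le C\varepsilon^{2w(\alpha)}g_{h_\alpha}(\omega),\qquad\|m_\alpha(\varepsilon\,\cdot)\|\asymp\varepsilon^{w(\alpha)}.\tag{16}$$
For the lower bound, integrate over the set where $\varepsilon^{-h_\alpha}\le|\omega_i|^{s_i}\le2\varepsilon^{-h_\alpha}$ for all $i$.

**Step 3: locating the error.** Let $W_\gamma$ be the space of restrictions to $X_0$ of polynomials of weight at most $\gamma$. It is spanned by the monomials of weight at most $\gamma$ with $\alpha\in I$. Indeed, powers above $n$ reduce to lower powers on the grid, and $w$ is nondecreasing in each $\alpha_i$.

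Choose a basis $Q_0,\dots,Q_n$ of the functions on $X_0$, with weights $\gamma_j$, such that each $W_\gamma$ is spanned by $\{Q_j:\gamma_j\le\gamma\}$. By the definition of $\gamma(X)$, we may take $Q_0=\mathbf 1_{\{0\}}$ and $\gamma_0=\gamma(X)$.

Let $\mu_0,\dots,\mu_n$ be the dual basis. Then $\mu_0\{0\}=1$, while $\mu_1,\dots,\mu_n$ span the measures on $X$.

Each monomial is a combination of $Q_j$ of no greater weight, and conversely. So (14) and (16) give
$$\|\hat\mu(\varepsilon\,\cdot)\|^2\asymp\sum_j\varepsilon^{2\gamma_j}|\mu(Q_j)|^2.$$
Equivalently, the functions $Y_j=\varepsilon^{-\gamma_j}\hat\mu_j(\varepsilon\,\cdot)$ satisfy $\|\sum c_jY_j\|^2\asymp\sum|c_j|^2$. It follows that
$$\sigma(\varepsilon X)=\varepsilon^{\gamma_0}\operatorname{dist}\bigl(Y_0,\operatorname{span}(Y_1,\dots,Y_n)\bigr)\asymp\varepsilon^{\gamma(X)},$$
and that $\eta_\varepsilon=\sum c_jY_j$ with bounded coefficients.

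Put $h_j=h(\gamma_j)$. In the expansion (13) of $Y_j$, the terms of weight below $\gamma_j$ vanish. Those of greater weight are $o(1)$ in norm. By (16),
$$Y_j=Y_j'+o(1),\qquad|Y_j'|^2f\le Cg_{h_j}.$$
By (15), $\langle Y_i,Y_j\rangle\to0$ whenever $h_i\ne h_j$.

Let $\zeta=\sum_{h_j\ne h_0}c_jY_j$. This lies in $\mathcal H(\varepsilon X)$, so $0=\langle\eta_\varepsilon,\zeta\rangle=\|\zeta\|^2+o(1)$. We conclude that
$$p_\varepsilon\le Cg_{h_0}+o_{L^1}(1).\tag{17}$$

**Step 4: integer weights.** We claim that $h_0=0$ exactly when $\gamma_0$ is an integer.

If $h_0=0$, then $\gamma_0=\ell_\alpha(0)=|\alpha|$ for some $\alpha$. Conversely, suppose $\gamma_0$ is an integer. Let $s_i$ be the largest exponent. All weights are at most $s_i$, because $\ell_\alpha(s_i)=s_i$. So for the monomial $x_i^{\gamma_0}$, the function $\ell_\alpha$ is nondecreasing, with value $\gamma_0$ at $h=0$. Nonresonance gives $h_0=0$.

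When $h_0=0$, the function $g_0$ is integrable and independent of $\varepsilon$. By (17), (L) fails. By Theorem 1(a), screening fails.

**Step 5: noninteger weights.** Suppose $h_0>0$. By Theorem 1 it remains to prove that (C) and (D) are equivalent.

Put $\tau=\varepsilon^{-h_0}$ and $\tilde\eta=\tau^{-1}\eta_\varepsilon\circ\Delta_\tau$. The density of $\Delta_{1/\tau}\Omega_\varepsilon$ satisfies
$$\tilde p\asymp|\tilde\eta|^2(\tau^{-1}+\rho)^{-2-\kappa}.\tag{18}$$
By (17) and $c\le\kappa$, up to $o(1)$ in $L^1$ it is bounded by the fixed integrable function $C\rho^{-\kappa}\min(\rho,1/\rho)^c$.

For $a,L>0$ and $\nu\in\mathbb R^d$, let
$$E_\tau=\Bigl\{\xi:\rho(\xi)\le L,\ \Bigl|\frac{f(\Delta_\tau\xi+\nu)}{f(\Delta_\tau\xi)}-1\Bigr|>a\Bigr\}.$$
For fixed $\nu$ the ratio is bounded. So (D) says that the volume $|E_\tau|$ tends to $0$ for all $a$ and $\nu$, for one $L$ or equivalently for every $L$. The integrable bound on $\tilde p$ now shows that (D) implies (C).

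For the converse, use the Turán–Nazarov inequality [N]. It states that if $F$ is a combination of $n+1$ exponentials $e^{i\lambda t}$ with real $\lambda$, and $E$ is a subset of positive measure of an interval $J$, then
$$\sup_J|F|\le(C_0|J|/|E|)^n\sup_E|F|,$$
where $C_0$ is an absolute constant.

Choose $L$ so that $\{L^{-1}\le\rho\le L\}$ has $\tilde p$-mass at least $\frac12$ for all small $\varepsilon$. By (18), the maximum of $|\tilde\eta|$ on the box $\{\rho\le L\}$ is bounded below. Apply the inequality on each segment from a maximum point to the boundary of the box, and integrate in polar coordinates. This gives
$$|\{\rho\le L,\ |\tilde\eta|\le b\}|\le Cb^{1/n}\qquad(b>0).$$
Together with (18), it yields
$$|E_\tau|\le Cb^{1/n}+Cb^{-2}\int_{E_\tau}\tilde p.$$
Under (C) the integral tends to $0$. Letting $b\to0$ afterwards proves (D). ∎

## 7. Proof of Theorem 5

**(a) A mixed derivative that (A) misses.** The density is a power law with exponents $(\frac72,\frac74)$, so (M) holds. Since $\nabla\log f\to0$ at infinity, (H) holds. Integrating first in $\omega_2$ shows that
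$$\omega_1^j\omega_2^l\in\mathcal H\iff j+2l\le3.$$
Thus $Z$ has exactly three derivatives in direction $(1,0)$, and exactly one in each direction $(j,1)$. The mixed derivative corresponding to $\omega_1\omega_2$ also exists.

Put $a=(e^{i\varepsilon\omega_1}-1)/(i\varepsilon)$ and $b=(e^{i\varepsilon\omega_2}-1)/(i\varepsilon)$. A basis of $\mathcal H(\varepsilon X)$ is
$$e^{i\varepsilon\omega_2}a^j\quad(0\le j\le3),\qquad e^{i\varepsilon\omega_1}b.$$
By dominated convergence, it converges in $\mathcal H$ to the linearly independent functions $1,\omega_1,\omega_1^2,\omega_1^3,\omega_2$. This proves (A).

Now $-\varepsilon^2ab\in1+\mathcal H(\varepsilon X)$, and $ab\to\omega_1\omega_2$ in $\mathcal H$. By parity, $\omega_1\omega_2$ is orthogonal to the five limiting functions. Therefore
$$\eta_\varepsilon\to-\omega_1\omega_2/\|\omega_1\omega_2\|\quad\text{in norm}.$$
Choose $y\ne0$ with $\langle\omega_1\omega_2,e_y\rangle\ne0$, and apply (7).

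**(b) Sharpness of (M).** Take
$$f(\omega)=\frac1{\omega_1^2+e^{\theta(|\omega_2|)}},\qquad X=\{(1,0)\}.$$
Then $\int f\,d\omega_1=\pi e^{-\theta(|\omega_2|)/2}$, so $f$ is integrable. Subadditivity of $\theta$ and the bound $|\nu|^2\le e^{\theta(|\nu|)}$ give (1) with $C=3$.

Since $\theta$ is concave and $o(t)$, its increments over bounded steps tend to $0$ at infinity. So for $|\nu|\le R$,
$$\Bigl|\frac{f(\omega)}{f(\omega+\nu)}-1\Bigr|\le f(\omega)\bigl\{2R|\omega_1|+R^2+\delta_R(\omega_2)e^{\theta(|\omega_2|)}\bigr\},$$
where $\delta_R$ is bounded and vanishes at infinity. The right side tends to $0$ as $|\omega|\to\infty$, so (H) holds.

The field is not differentiable in direction $(1,0)$, so (A) holds. By Lemma 2, every limit of $\eta_\varepsilon$ is a polynomial in $\omega_1$ belonging to $\mathcal H$, and hence a constant. That constant is zero, because $\eta_\varepsilon\perp e_{(\varepsilon,0)}$ and $e_{(\varepsilon,0)}\to1$. Thus (L) holds, and with (H) it gives (C).

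Finally, Krein's theorem [DM] states that a stationary process on $\mathbb R$ with spectral density $f_0$ is linearly determined by its values on any half-line if
$$\int\frac{\log f_0(t)}{1+t^2}\,dt=-\infty.$$
This applies to $t\mapsto Z(0,t)$, whose spectral density is $\pi e^{-\theta(|t|)/2}$. Hence $\sigma(B_r^c)=0$ for every $r$. ∎

**Remark.** Stein also suspected that (A) is equivalent to (L). Part (a) disproves one implication. For the other, take a planar Matérn field with exactly two derivatives and
$$X=\{(1,0),(2,0),(3,0),(0,1)\}.$$
Condition (G) holds, so (L) does. But (A) would require four-dimensional spaces to approximate the five independent functions $1,\omega_1,\omega_1^2,\omega_2,\omega_2^2$, which is impossible.
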